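\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Asymptotic Fermat and exceptional units]{Asymptotic Fermat's Last Theorem for fields of odd degree with exceptional units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the asymptotic Fermat's Last Theorem over every totally real field of odd degree that has a single prime above $2$ and odd narrow class number, and over every layer of the cyclotomic $\Z_3$-extension of $\Q$. Such fields may contain exceptional units, which defeat the usual modular argument. We remove this obstruction by showing that, for large prime exponents, every Fermat solution over a number field of given odd degree reduces to a trivial solution at some prime above $2$. The proof combines Hilbert reciprocity, Ihara's lemma and the modular method.
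\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
Wiles \cite{Wiles} proved that, for a prime $p\ge 3$, every rational solution of
\begin{equation}\label{eqn:fermat}
a^p+b^p+c^p=0
\end{equation}
is \emph{trivial}, meaning that $abc=0$. The same is expected over any totally real field $K$ once $p$ is large. This statement is known as the \emph{asymptotic Fermat's Last Theorem} (AFLT) over $K$.

Let $S$ be the set of places of $K$ above $2$, which we identify with normalised valuations. Freitas and Siksek \cite{FS} gave a criterion for AFLT in terms of the $S$-unit equation
\begin{equation}\label{eqn:Sunit}
\lambda+\mu=1,\qquad \lambda,\mu\in\cO_K[1/2]^\times .
\end{equation}
For instance, if $K$ has odd degree and $2$ is inert, with $S=\{v\}$, then AFLT holds provided that every solution of \eqref{eqn:Sunit} satisfies
\begin{equation}\label{eqn:FS}
\max\{|v(\lambda)|,|v(\mu)|\}\le 4\qquad\text{and}\qquad v(\lambda\mu)\equiv 1\pmod 3 .
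\end{equation}
Their criterion gives AFLT for five sixths of the real quadratic fields. Freitas and Kraus \cite{FK} have recently raised this density to one.

Freitas, Kraus and Siksek verified the criterion in several families of unbounded degree. In \cite{FKS1} they proved AFLT when $2$ is totally ramified and the narrow class number is odd. In \cite{FKS3} they gave local conditions, some of which involve the complete splitting of $3$. In \cite{FKS2} they treated the layers of the cyclotomic $\Z_\ell$-extension of $\Q$ for non-Wieferich primes $\ell\ge5$. Sahoo \cite{Sahoo} has since considered other base fields, under further hypotheses.

A unit $\lambda\in\cO_K^\times$ is \emph{exceptional} if $1-\lambda$ is also a unit. The criterion of \cite{FS} fails whenever $K$ contains one, as can be seen from the second condition in \eqref{eqn:FS}. For this reason the case $\ell=3$ is left open in \cite{FKS2}, where it is said to seem ``out of reach at present''. The same difficulty arises over $\Q(\sqrt5)$. There Chen, Efemwonkieke and Sun \cite{CES} used reciprocity to treat exponents in certain congruence classes.

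\subsection{The main results}
We show that exceptional units are no obstruction in odd degree. We use the following definition.

\begin{definition}
AFLT \emph{holds over $K$} if there is a constant $B_K$ such that, for every prime $p>B_K$, all solutions $(a,b,c)\in K^3$ of \eqref{eqn:fermat} are trivial.
\end{definition}

\begin{theorem}\label{thm:main}
Let $K$ be a totally real field of odd degree with exactly one prime above $2$. Suppose that at least one of the following holds:
\begin{enumerate}[(a)]
\item The narrow class number of $K$ is odd.
\item Every prime of $K$ above $3$ has residue degree one.
\end{enumerate}
Then AFLT holds over $K$.
\end{theorem}

Thus, in odd degree, the theorem of \cite{FKS1} is true whatever the residue degree at $2$. Theorem \ref{thm:main} follows from a criterion in which the congruence in \eqref{eqn:FS} has disappeared.

\begin{theorem}\label{thm:criterion}
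Let $K$ be a totally real field of odd degree. Suppose that
\[\max\{|v(\lambda)|,|v(\mu)|\}\le 4v(2)\]
for every solution of \eqref{eqn:Sunit} and every $v\in S$. Then AFLT holds over $K$.
\end{theorem}

The new ingredient is the next theorem. It applies to all number fields, and its proof does not use modularity.

\begin{theorem}\label{thm:parity}
For every $d\ge1$ there is a constant $B_d$ with the following property. Let $K$ be any number field of degree $d$ and let $p>B_d$ be prime. Suppose that $x,y\in K$ are units at every place above $2$ and that
\begin{equation}\label{eqn:affine}
x^p+y^p=1 .
\end{equation}
Then $d$ is even, and $\Norm_{K/\Q}(x)\equiv\Norm_{K/\Q}(y)\equiv1\pmod 4$.
\end{theorem}

Checking the hypotheses of Theorem \ref{thm:main} gives the following explicit families. Every field in the list contains exceptional units.

\begin{theorem}\label{thm:examples}
AFLT holds over each of the following fields:
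\begin{enumerate}[(i)]
\item The layers $\Q(\zeta_{3^{n+1}})^+$, $n\ge1$, of the cyclotomic $\Z_3$-extension of $\Q$.
\item The real cyclotomic fields $\Q(\zeta_{q^n})^+$, where $n\ge1$ and
\[q\in\{7,11,19,23,47,59,67,71,79,83\}.\]
\item The cubic fields defined by $X^3-mX^2-(m+3)X-1$, where $m\equiv0$ or $6\pmod 9$.
\end{enumerate}
\end{theorem}

\begin{remark}
All four theorems are unconditional. The constants are ineffective, because the proof compares two hypothetical solutions with different exponents. The method does not treat fields in which \eqref{eqn:Sunit} has solutions of large valuation, and we do not settle the Wieferich case left open in \cite{FKS2}.
\end{remark}

Quadratic reciprocity has been applied to Fermat-type equations by Terjanian \cite{Terjanian}, Halberstadt and Kraus \cite{HK}, and Chen and Siksek \cite{CS}. We use a family of reciprocity laws for each solution. They are modelled on Ross's element $\{1-x,1-y\}$ in $K_2$ of the Fermat curve \cite{Ross} and on its translates by roots of unity.

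In Section \ref{Sec:local} we set up the local symbols, and in Section \ref{Sec:global} we prove the reciprocity laws. In Section \ref{Sec:theta} we show that a failure of Theorem \ref{thm:parity} produces a quadratic character of a congruence subgroup with a special property. Section \ref{Sec:two} shows that no such character exists. Theorems \ref{thm:main}, \ref{thm:criterion} and \ref{thm:parity} are proved in Section \ref{Sec:proofs}, and Theorem \ref{thm:examples} in Section \ref{Sec:examples}.

\section{Hilbert symbols along chains}\label{Sec:local}

Let $k$ be a finite extension of $\Q_2$, with ring of integers $\cO$ and quadratic Hilbert symbol $(\cdot,\cdot)$. The construction in this section is a specialisation of the $K_2$-valued cocycle of Sharifi and Venkatesh \cite{SV}. We prove directly what we need. For $s,t\in k^\times\setminus\{1\}$, put
\[\langle s,t\rangle=(1-s,\,1-t^{-1}).\]

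\begin{lemma}\label{lemma:identities}
We have
\[\langle s,t\rangle\langle t,s^{-1}\rangle\langle s^{-1},t^{-1}\rangle\langle t^{-1},s\rangle=(-s,-t).\]
If $st\ne1$, then also $\langle s,st\rangle\langle st,t\rangle=\langle s,t\rangle$.
\end{lemma}

\begin{proof}
The first product equals $\big((1-s)(1-s^{-1}),(1-t)(1-t^{-1})\big)$, and $(1-s)(1-s^{-1})$ is $-s$ times a square.

For the second identity, put $X=1-s$, $Y=1-t^{-1}$ and $Z=1-st$. Since $tX/Z-tY/Z=1$, we have $(tXZ,-tYZ)=1$. Expanding, and using $(tZ,-tZ)=(t,Y)=1$, gives $(X,-tZ)(Z,Y)=(X,Y)$. Finally, $(X,s)=1$, so $\langle s,st\rangle=(X,-stZ)=(X,-tZ)$.
\end{proof}

Vectors are columns, and $e_1,e_2$ is the standard basis of $\Z^2$. Write $\angle(u,u')\in[0,2\pi)$ for the anticlockwise angle from $u$ to $u'$, and define $\nu(u,u',u'')\in\{0,1\}$ by
\[\angle(u,u')+\angle(u',u'')=\angle(u,u'')+2\pi\,\nu(u,u',u'').\]
A \emph{chain} is a sequence $\mathbf u=(u_0,\dots,u_m)$ in $\Z^2$ with $\det(u_i,u_{i+1})=1$ for all $i$. Its \emph{angle} is $\angle\mathbf u=\sum_i\angle(u_i,u_{i+1})$.

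A chain can be \emph{refined} by inserting $u_i+u_{i+1}$ between $u_i$ and $u_{i+1}$. By Euclid's algorithm, repeated refinement reaches any primitive vector in the cone spanned by $u_i$ and $u_{i+1}$. Refining the cycle $e_1,e_2,-e_1,-e_2$, we see that any primitive vectors $u,u'$ are joined by a chain of angle $\angle(u,u')$.

For a homomorphism $\phi\colon\Z^2\to\cO^\times$, and a chain with $\phi(u_i)\neq1$ for all $i$, put
\[\Pi_\phi(\mathbf u)=\prod_{i=0}^{m-1}\langle\phi(u_i),\phi(u_{i+1})\rangle,\qquad
\varepsilon(\phi)=(-\phi(e_1),-\phi(e_2)).\]

\begin{lemma}\label{lemma:closed}
Suppose that $\phi$ is injective. If $\mathbf u$ is a closed chain of angle $2\pi n$, then $\Pi_\phi(\mathbf u)=\varepsilon(\phi)^n$.
\end{lemma}

\begin{proof}
Refinement does not change $\Pi_\phi$, by Lemma \ref{lemma:identities}. We may therefore assume that the chain crosses the coordinate axes only at its vertices.

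Consider a piece that runs from $e_1$ to $e_2$ in the first quadrant and has an interior vertex. Let $u_i$ be the first vertex of this piece with largest coordinate sum. It is interior, and $u_{i-1}+u_{i+1}=cu_i$ for an integer $c\ge1$. Comparing coordinate sums gives $c=1$, so $u_i$ can be deleted without changing $\Pi_\phi$. Repeating this in every quadrant leaves $n$ copies of the cycle $e_1,e_2,-e_1,-e_2$. Each contributes $\varepsilon(\phi)$, by Lemma \ref{lemma:identities}.
\end{proof}

We call a primitive vector $u$ \emph{regular} for $\phi$ if $1-\phi(u)\in\cO^\times$.

\begin{proposition}\label{prop:local}
To every homomorphism $\phi\colon\Z^2\to\cO^\times$ one can attach a function $C_\phi$ on pairs of regular vectors, with values in $\{\pm1\}$, such that:
\begin{enumerate}[(i)]
\item $C_\phi$ and $\varepsilon(\phi)$ depend only on $\phi$ modulo $8\cO$.
\item $C_\phi(u,u')C_\phi(u',u'')=C_\phi(u,u'')\,\varepsilon(\phi)^{\nu(u,u',u'')}$.
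\item $C_\phi(\gamma u,\gamma u')=C_{\phi\circ\gamma}(u,u')$ for $\gamma\in\SL_2(\Z)$.
\item $C_\phi(u,u')=\Pi_\phi(\mathbf u)$ for every chain $\mathbf u$ from $u$ to $u'$, of angle less than $2\pi$, on which $\phi$ does not take the value $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $\phi$ be injective. For any chain $\mathbf u$ from $u$ to $u'$, put
\[C_\phi(u,u')=\Pi_\phi(\mathbf u)\,\varepsilon(\phi)^{\lfloor\angle\mathbf u/2\pi\rfloor}.\]
This is independent of the chain, as one sees by closing up two chains in the same way and applying Lemma \ref{lemma:closed}. Properties (ii) and (iv) follow. So does (iii), because $\gamma$ preserves the set of chains of angle less than $2\pi$.

Next we show that two regular vectors can always be joined by a chain of regular vectors. If regular vectors $u,u'$ form a basis, then $\pm u,\pm u'$ lie on one closed regular chain, so any two of these four can be joined. Now suppose that an interior vertex $u_i$ of a chain is not regular. As $\phi$ is non-trivial modulo the maximal ideal, all the vectors $u_{i-1}+ju_i$, $j\in\Z$, are regular. Consecutive ones form bases, and $-u_{i+1}$ is among them. Hence $u_i$ can be bypassed.

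Along a regular chain, all entries of the Hilbert symbols are units. Since elements of $1+8\cO$ are squares, (i) holds for injective $\phi$.

Injective homomorphisms are dense, because non-empty open subsets of $\cO^\times$ are uncountable. For general $\phi$ we may thus define $C_\phi=C_{\phi'}$, with $\phi'$ injective and $\phi'\equiv\phi\pmod 8$. Properties (i)--(iii) are inherited. Property (iv) follows on taking $\phi'$ close enough to $\phi$, since the Hilbert symbol is locally constant.
\end{proof}

\section{A reciprocity argument}\label{Sec:global}

Fix $d\ge1$. Let $K$ be a number field of degree $d$ and let $p$ be an odd prime. We call a solution $(x,y)\in K^2$ of \eqref{eqn:affine} \emph{negative} if $x$ and $y$ are units at every place above $2$ and
\begin{equation}\label{eqn:negative}
\prod_{v\mid2}(-x,-y)_v=-1 .
\end{equation}
Our goal, reached in Section \ref{Sec:two}, is to show that negative solutions exist for only finitely many $p$. For any finite place $v$, equation \eqref{eqn:affine} leaves four possibilities:
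\begin{equation}\label{eqn:cases}
v(x)>0=v(y),\quad v(y)>0=v(x),\quad v(x)=v(y)<0,\quad v(x)=v(y)=0 .
\end{equation}

\begin{lemma}\label{lemma:nondegenerate}
Let $(x,y)$ be a negative solution, with $p$ large in terms of $d$. Then $x^sy^t\ne1$ for all positive integers $s,t$.
\end{lemma}

\begin{proof}
Suppose that $x^sy^t=1$. By \eqref{eqn:cases}, $x$ and $y$ are units. In each complex embedding one of $|x|,|y|$ is at most $1$, so both are at most $2^{1/p}$. There are only finitely many algebraic integers of degree at most $d$ with all conjugates bounded by $2$. For large $p$, Kronecker's theorem therefore shows that $x$ and $y$ are roots of unity. Then $|x^p|=|1-x^p|=1$, so $-x^p$ is a cube root of unity. Thus $-x$ is a square, contrary to \eqref{eqn:negative}.
\end{proof}

For an integer $r$ prime to $p$, define $\phi_r\colon\Z^2\to K^\times$ by
\[\phi_r(\alpha,b)=x^{p\alpha-rb}y^b .\]
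Then $\phi_r(e_1)=x^p$ and $\phi_r(r,p)=y^p$, so $e_1$ and $(r,p)$ are regular at every $v\mid2$. Write $C_{\phi_r,v}$ for the function of Proposition \ref{prop:local} over $K_v$.

\begin{proposition}\label{prop:reciprocity}
Under the hypotheses of Lemma \ref{lemma:nondegenerate}, for every $r$ prime to $p$,
\[\prod_{v\mid2}C_{\phi_r,v}\big(e_1,(r,p)\big)=1 .\]
\end{proposition}

\begin{proof}
Take a chain $u_0,\dots,u_m$ from $e_1$ to $(r,p)$ of angle less than $\pi$, and put $z_i=\phi_r(u_i)$. Thus $z_i=x^{s_i}y^{t_i}$, where $s_i=\det(u_i,(r,p))$ and $t_i=\det(e_1,u_i)$. We have $s_i>0$ for $i<m$, $t_i>0$ for $i>0$, and $t_1=1$. No $z_i$ equals $1$, by Lemma \ref{lemma:nondegenerate}. By Proposition \ref{prop:local}(iv) and Hilbert reciprocity, it suffices to prove that
\begin{equation}\label{eqn:product}
\prod_{i=0}^{m-1}(1-z_i,\,1-z_{i+1}^{-1})_v=1
\end{equation}
for every place $v\nmid2$. Note that the group generated by any two consecutive $z_i$ contains $x^p$ and $y^p$.

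Complex places contribute nothing. At a real place, a factor equal to $-1$ would require $z_i>1>z_{i+1}>0$. Then $x^p$ and $y^p$ are positive, so $0<x,y<1$, which contradicts $z_i>1$.

Let $v$ be finite and odd, so that units congruent to $1$ are squares. We go through \eqref{eqn:cases}.
\begin{itemize}
\item If $v(x)>0$, the first entry of every symbol is a square.
\item If $v(y)>0$, the same is true except when $i=0$. Here $x$ is a square, because $x^p\equiv1$. Hence $1-z_1^{-1}=-z_1^{-1}(1-z_1)$ is $-y$ times a square, and the remaining factor is $(y^p,-y)_v=1$.
\item If $v(x)=v(y)<0$, the second entry of every symbol is a square.
\item Suppose that $v(x)=v(y)=0$. Then $z_0,z_m\not\equiv1$, and no two consecutive $z_i$ are congruent to $1$. Only the two factors adjacent to an index with $z_i\equiv1$ can be non-trivial. Their product is the quadratic residue symbol of $(1-z_{i-1})(1-z_{i+1}^{-1})$, raised to the power $v(1-z_i)$. Since $z_{i-1}z_{i+1}$ is a power of $z_i$, we have $z_{i+1}^{-1}\equiv z_{i-1}$, and this residue is a square.
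\end{itemize}
This proves \eqref{eqn:product}.
\end{proof}

\section{Using the theta function to produce a character}\label{Sec:theta}

Let $M$ be a positive multiple of $8$, and let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Recall that two primitive vectors are in the same $\Gamma(M)$-orbit exactly when they are congruent modulo $M$. Write $\cV=\Gamma(M)e_1$.

Suppose that $\chi\colon\Gamma(M)\to\{\pm1\}$ is a homomorphism that is trivial on all $\SL_2(\Z)$-conjugates of $T^M$. For $(\alpha,b)=\gamma e_1$ with $\gamma\in\Gamma(M)$, put $[\alpha,b]=\chi(\gamma)$. This is well defined, and for fixed $b$ it depends only on $\alpha$ modulo $Mb$.

\begin{definition}\label{def:obstructing}
Let $M$ and $\chi$ be as above, and let $\cB$ be an infinite set of primes in one invertible class modulo $M$. We call $(M,\chi,\cB)$ an \emph{obstructing triple} if the following holds. Let $p\ne p'$ lie in $\cB$, and let $(\alpha,b),(\alpha',b)\in\cV$ with $b>0$. If
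\begin{equation}\label{eqn:hyp}
p\alpha\equiv p'\alpha'\equiv a\pmod{Mb}
\end{equation}
for some positive divisor $a$ of $p-p'$, then
\begin{equation}\label{eqn:key}
[\alpha,b]\,[\alpha',b]=\left(\frac{b}{pp'}\right).
\end{equation}
\end{definition}

To construct such a triple, we cancel the sign in Proposition \ref{prop:local}(ii) against the multiplier of the theta function.

\begin{lemma}\label{lemma:theta}
There is a $\Gamma(4)$-invariant function $J$ on pairs of vectors in $\Gamma(4)e_1$, with values in $\{\pm1\}$, such that
\[J(u,u')J(u',u'')=J(u,u'')(-1)^{\nu(u,u',u'')},\]
and $J(e_1,(\alpha,b))$ is the Jacobi symbol $\left(\frac b\alpha\right)$ when $\alpha,b>0$.
\end{lemma}

\begin{proof}
The function $\theta(z)=\sum_{n\in\Z}e^{2\pi in^2z}$ has no zeros in the upper half-plane. For $u=(\alpha,b)$ put $l_u(z)=\alpha-bz$. If $u=\gamma e_1$ with $\gamma\in\Gamma(4)$, put $\rho_u(z)=\theta(\gamma^{-1}z)/\theta(z)$, which depends only on $u$. The transformation law of $\theta$ \cite[\S1]{Shimura} says that $\rho_u^2=l_u$. It also says that, for $\alpha>0$, the function $\rho_u$ is $\left(\frac{-b}{\alpha}\right)=\left(\frac b\alpha\right)$ times the principal square root of $l_u$.

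Move $u$ to $u'$ in $\mathbb R^2\setminus\{0\}$, turning through the angle $\angle(u,u')$, and continue $\rho_u$ as a square root of $l_u$. Define $J(u,u')$ so that the result is $J(u,u')\rho_{u'}$. A full turn changes the sign of the square root, which gives the first identity. In the first quadrant, continuation from $\rho_{e_1}=1$ gives the principal square root, which proves the second assertion.

Finally, for $\delta\in\Gamma(4)$ we have $\rho_{\delta u}(\delta z)=f(z)\rho_u(z)$, with $f(z)=\theta(z)/\theta(\delta z)$. We also have $l_{\delta u}(\delta z)=f(z)^2l_u(z)$ for all real $u$. As $f$ is independent of $u$, the function $J$ is invariant.
\end{proof}

\begin{proposition}\label{prop:triple}
Suppose that negative solutions over fields of degree $d$ exist for infinitely many primes $p$. Then there is an obstructing triple.
\end{proposition}

\begin{proof}
Choose one negative solution for each such large $p$. There are finitely many possibilities for the algebra $K\otimes\Q_2$. Passing to an infinite set $\cB$ of primes, we may identify all these algebras with one product of local fields, whose ring of integers we call $R$. We may also assume that the pair $(x^p,y)$ is constant modulo $8R$.

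Fix $\phi\colon\Z^2\to R^\times$ with $\phi(e_1)\equiv x^p$ and $\phi(e_2)\equiv y\pmod{8R}$. Let $C$ be the product of the functions of Proposition \ref{prop:local} over the factors of $R$. By \eqref{eqn:negative}, the product of the signs $\varepsilon(\phi)$ is $-1$.

Let $M_0$ be a common multiple of $4$ and the exponent of $(R/8R)^\times$. All vectors in $\Gamma(M_0)e_1$ are regular, and $C$ is $\Gamma(M_0)$-invariant by Proposition \ref{prop:local}(i) and (iii). Proposition \ref{prop:local}(ii) and Lemma \ref{lemma:theta} now show that
\[\chi(\gamma)=C(e_1,\gamma e_1)\,J(e_1,\gamma e_1)\]
is a homomorphism on $\Gamma(M_0)$. Put $M=2M_0$ and restrict $\chi$ to $\Gamma(M)$. The conjugates of $T^M$ are squares in $\Gamma(M_0)$, so $\chi$ is trivial on them. Shrink $\cB$ so that it lies in one invertible class modulo $M$.

If $M\mid r$, then $\phi_r\equiv\phi\pmod{8R}$. Hence Proposition \ref{prop:reciprocity} gives
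\begin{equation}\label{eqn:vanishing}
C\big(e_1,(r,p)\big)=1\qquad(p\in\cB,\ M\mid r,\ p\nmid r).
\end{equation}

Now assume \eqref{eqn:hyp}. We may take $\alpha,\alpha'>0$. Write $a=p\alpha-rb=p'\alpha'-r'b$, where $M$ divides $r$ and $r'$. Since $a\mid p-p'$, we have $p\nmid rb$ and $p'\nmid r'b$. The vectors $e_1$, $(\alpha,b)$, $(r,p)$ have successive determinants $b>0$ and $a>0$, so $\nu=0$ for this triple. By \eqref{eqn:vanishing},
\begin{equation}\label{eqn:split}
C\big(e_1,(\alpha,b)\big)=C\big((\alpha,b),(r,p)\big),
\end{equation}
and similarly for $\alpha',r',p'$. Consider the matrices
\[P=\begin{pmatrix}\alpha&r\\ b&p\end{pmatrix},\qquad P'=\begin{pmatrix}\alpha'&r'\\ b&p'\end{pmatrix},\]
both of determinant $a$. The rows of $P$ span a lattice of index $a$ containing the primitive vector $(b,p)$, so this lattice is $\Z(b,p)+a\Z^2$. As $p\equiv p'\pmod a$, the rows of $P'$ span the same lattice. Thus $P'P^{-1}\in\SL_2(\Z)$. Moreover, $P\equiv P'\pmod M$ and $\gcd(a,M)=1$, so $P'P^{-1}\in\Gamma(M)$.

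The invariance of $C$ and \eqref{eqn:split} give $C(e_1,(\alpha,b))=C(e_1,(\alpha',b))$. Therefore
\[[\alpha,b][\alpha',b]=\left(\frac b{\alpha\alpha'}\right)=\left(\frac b{pp'}\right),\]
where the last step uses $p\alpha\equiv p'\alpha'\pmod{4b}$.
\end{proof}

\section{Comparing two exponents}\label{Sec:two}

This section is devoted to the following statement, which no longer involves the Fermat equation. It is related to the question, raised in \cite{BBB}, of which group is generated by the matrices in $\Gamma_0(M)$ with a prescribed upper left entry.

\begin{proposition}\label{prop:none}
There is no obstructing triple.
\end{proposition}

Suppose that $(M,\chi,\cB)$ is one. For each large integer $N$, choose distinct primes $p,p'>N$ in $\cB$ with $p\equiv p'\pmod{N!}$. Put
\[D=|p-p'|/M,\qquad \ell=\text{the least prime not dividing }pp'(p-p').\]
Then $\ell>N$. For large $N$, every prime $q<\ell$ other than $p,p'$ divides $D$. Any fixed positive integer also divides $D$ once $N$ is large. All asymptotic notation below refers to $N\to\infty$.

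We shall see that \eqref{eqn:key} forces a symmetry of $\chi$ at the prime $\ell$. Ihara's lemma then shows that $\chi$ is a congruence character, and this case is easily excluded.

\subsection{Some estimates on the divisors of $D$}
Let $f_q$ be the exponent of the prime $q$ in $D$. Call a positive integer \emph{admissible} if it divides $D$ and is at most $\ell\log^2\ell$.

\begin{lemma}\label{lemma:density}
Uniformly for $\ell\le Y\le\ell\log^2\ell$, all but $o(Y)$ of the positive integers up to $Y$ are admissible.
\end{lemma}

\begin{proof}
The number of exceptions is at most $Y\sum_{q\le Y}q^{-f_q-1}$. The terms with $q<\ell$ and $q\ne p,p'$ are at most $q^{-2}$, and each tends to zero. Their sum is $o(1)$ by dominated convergence. The other terms contribute at most $1/p+1/p'+\sum_{\ell\le q\le Y}1/q$, which is $o(1)$ by Mertens's theorem.
\end{proof}

The next lemma is of the same kind as a theorem of Booker and Pomerance \cite{BP}. We use Burgess's bound \cite{Burgess}: for every $\eta>0$, every modulus $Q$ and every non-principal character $\psi$ modulo $Q$,
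\[\sum_{a\le X}\psi(a)\ll_\eta X^{1/2}Q^{3/16+\eta}.\]

\begin{lemma}\label{lemma:covering}
If $N$ is large and $Q\le\ell^{7/3}$, then every invertible class modulo $Q$ contains a positive divisor of $D$.
\end{lemma}

\begin{proof}
Let $\cA$ be the set of positive integers less than $\ell$ and prime to $Q$. The number of divisors of $Q$ is $\ell^{o(1)}$. By inclusion--exclusion, $\#\cA=\ell^{1-o(1)}$, and for every $t\ge1$ the proportion of elements of $\cA$ divisible by $t$ is at most
\begin{equation}\label{eqn:multiples}
2/t+\ell^{-3/4}.
\end{equation}
By Burgess's bound, the mean of a non-principal character over $\cA$ has absolute value at most $\ell^{-1/20}$. Since $48/20>7/3$, a product of at least $48$ independent uniform elements of $\cA$ lies in each invertible class with probability $(1+o(1))/\varphi(Q)$.

Choose $a_1,\dots,a_{50}\in\cA$ uniformly, subject to their product lying in the given class. By the previous paragraph, each pair $(a_i,a_j)$ with $i\ne j$ takes each value in $\cA^2$ with probability $(1+o(1))/(\#\cA)^2$.

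We bound the probability that $q^{f_q+1}\mid a_1\cdots a_{50}$ for some prime $q$, necessarily less than $\ell$. Fix $q_0$. If $q\le q_0$, then some $a_i$ is divisible by $q^{\lceil f_q/50\rceil}$. This has probability $o(1)$ by \eqref{eqn:multiples}. The primes $p,p'$ also contribute $o(1)$. For any other $q$ we have $f_q\ge1$, so either $q^2$ divides some $a_i$ or $q$ divides two of them. The probability of this is
\[\ll\sum_{q_0<q<\sqrt\ell}\big(q^{-2}+\ell^{-3/4}\big)+\sum_{q_0<q<\ell}\big(q^{-2}+\ell^{-3/2}\big)\ll\frac1{q_0}+o(1),\]
with absolute implied constants. For $q_0$ and then $N$ large, the total is less than $1$. Hence some product $a_1\cdots a_{50}$ in the given class divides $D$.
\end{proof}

\subsection{A symmetry at the prime $\ell$}
The stabiliser in $\Gamma(M)$ of a point of $\PP^1(\Q)$ is generated by a conjugate of $T^M$. We can therefore choose $F\colon\PP^1(\Q)\to\{\pm1\}$ with $F(\gamma\xi)=\chi(\gamma)F(\xi)$ for all $\gamma\in\Gamma(M)$. We evaluate $F$ on a non-zero vector through the line it spans. Thus $[\alpha,b]=F(e_1)F(\alpha,b)$.

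Put
\[A=\begin{pmatrix}1&0\\0&\ell\end{pmatrix},\qquad L=A\Z^2,\qquad G=A\,\Gamma(M)A^{-1},\qquad {\det}_L=\ell^{-1}\det .\]
Let $\PP$ be the set of the $\ell+1$ lines in $L/\ell L$. The group $G$ acts on $\PP$ through a surjection onto $\SL_2(\F_\ell)$. The stabiliser of the line $w_0$ spanned by $\ell e_2$ is $\Gamma(M)\cap\Gamma_0(\ell)$. For $w=gw_0$ with $g\in G$, and non-zero $u,u'\in\Q^2$, define
\[\{u,u'\}_w=F(g^{-1}u)\,F(g^{-1}u').\]
This does not depend on the choice of $g$. It is symmetric in $u,u'$, and
\[\{u,u'\}_w\{u',u''\}_w=\{u,u''\}_w,\qquad \{gu,gu'\}_{gw}=\{u,u'\}_w\quad(g\in G).\]

Call $u$ \emph{marked} if it is a primitive vector of $L$ and $u\equiv e_1\pmod{ML}$. The group $G$ preserves the set of marked vectors. We write $\bar u\in\PP$ for the line of $u$. Finally, let
\[\kappa=p/p'\in\F_\ell^\times,\qquad\sigma=\left(\frac{\ell}{pp'}\right).\]
By the definition of $\ell$, we have $\kappa\ne1$.

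\begin{lemma}\label{lemma:dilation}
Let $N$ be large, and let $u_0,u$ be marked vectors such that $|{\det}_L(u_0,u)|$ is admissible. Let $\tau$ be the automorphism of $L/\ell L$ that multiplies $u_0$ by $\kappa$ and fixes $u$. Then
\[\{u_0,u\}_{\tau w}=\sigma\,\{u_0,u\}_w\qquad\text{for all }w\in\PP\setminus\{\bar u_0,\bar u\}.\]
\end{lemma}

\begin{proof}
Put $n=\det_L(u_0,u)$. It is prime to $\ell$, so $\tau$ is well defined. Interchanging $u_0$ and $u$ inverts the action of $\tau$ on $\PP$, so we may assume that $n>0$. Applying an element of $G$, we may assume that $w=w_0$. Then the first coordinates of $u_0$ and $u$ are prime to $\ell$, so both vectors lie in $\cV$. A matrix in $\Gamma(M)$ with first column $u_0$ lies in $\Gamma_0(\ell)$, and so fixes $w_0$. We may therefore assume that
\[u_0=e_1,\qquad u=(\alpha,b),\qquad b=\ell n .\]

Choose $\alpha'=\alpha+Mnj$ with $\alpha'\equiv\kappa\alpha\pmod\ell$. Then $(\alpha',b)\in\cV$. As $Mn\mid p-p'$, we have $p\alpha\equiv p'\alpha'\pmod{Mb}$. This class is invertible and $Mb\le\ell^{7/3}$, so it contains a positive divisor of $D$ by Lemma \ref{lemma:covering}. Now \eqref{eqn:key} gives
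\[[\alpha,b][\alpha',b]=\left(\frac{\ell n}{pp'}\right)=\sigma,\]
where we have used $p\equiv p'\pmod{4n}$.

The line $w_0$ is spanned by $u-\alpha e_1$, so $\tau w_0$ is spanned by $u-\alpha'e_1=n(-Mj,\ell)$. Hence $\tau w_0=gw_0$, where $g=\left(\begin{smallmatrix}1&-Mj/\ell\\0&1\end{smallmatrix}\right)\in G$. Since $g^{-1}u=(\alpha',b)$, we obtain $\{e_1,u\}_{\tau w_0}=[\alpha',b]$, while $\{e_1,u\}_{w_0}=[\alpha,b]$.
\end{proof}

\begin{lemma}\label{lemma:translation}
Fix an integer $m\ne0$, and let $N$ be large in terms of $m$. If $u,u'$ are marked and $\det_L(u,u')=\ell m$, then $\{u,u'\}_w$ is constant for $w\in\PP\setminus\{\bar u\}$.
\end{lemma}

\begin{proof}
Note that $\bar u=\bar u'$. Call a marked vector $u_0$ \emph{useful} if both $|{\det}_L(u,u_0)|$ and $|{\det}_L(u',u_0)|$ are admissible. For such a vector, Lemma \ref{lemma:dilation} applies to $(u_0,u)$ and to $(u_0,u')$, with the same $\tau$. Multiplying the two identities shows that $w\mapsto\{u,u'\}_w$ is $\tau$-invariant.

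On the affine line $\PP\setminus\{\bar u\}$, the map $\tau$ is the dilation with centre $\bar u_0$ and ratio $\kappa^{-1}\ne1$. The quotient of two such dilations with different centres is a non-zero translation, whose powers act transitively. It therefore suffices to find two useful vectors with different images in $\PP$.

Choose $u^*\in L$ with $\det_L(u,u^*)=1$, and write $u'=tu+\ell mu^*$. Then $\ell\nmid t$. Put $H=\lceil\log\ell\rceil$. Consider the vectors $u_0=su+Mju^*$ for which
\[1\le j<\ell,\qquad s\equiv1\pmod M,\qquad 0<tMj-\ell ms\le HM\ell|m| .\]
For each $j$, the values of $s$ are $H$ consecutive terms of a progression with difference $M$. So there are $H(\ell-1)$ vectors in all. We discard three kinds.
\begin{itemize}
\item The vector $u_0$ is marked unless some prime $q\nmid M$ divides both $s$ and $j$. The proportion of such vectors is at most
\[\sum_{3\le q<\ell}\frac1q\left(\frac1q+\frac1H\right)\le\frac14+o(1).\]
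\item We have $\det_L(u,u_0)=Mj$. By Lemma \ref{lemma:density}, this fails to be admissible for a proportion $o(1)$ of the vectors.
\item We have $\det_L(u',u_0)=tMj-\ell ms$. Its residue modulo $\ell$ determines $j$, so different vectors give different values. By Lemma \ref{lemma:density}, only $o(H\ell)$ of these values fail to be admissible.
\end{itemize}
Thus more than half of the vectors are useful. Since $H<\ell$, a given point of $\PP$ arises at most once for each $j$, and so from a proportion at most $1/H$ of the vectors. Hence two useful vectors have different images.
\end{proof}

To exploit this symmetry we use the strengthened form of Ihara's lemma proved by Calegari, Dimitrov and Tang \cite[\S4.6]{CDT}. We state it for coefficients in $\F_2$.

\begin{theorem}[Calegari--Dimitrov--Tang]\label{thm:ihara}
Let $M\ge3$, let $\ell\nmid M$ be prime, and let $A=\operatorname{diag}(1,\ell)$. Suppose that homomorphisms $\chi,\psi\colon\Gamma(M)\to\{\pm1\}$ satisfy $\chi(\gamma)=\psi(A^{-1}\gamma A)$ for all $\gamma\in\Gamma(M)\cap\Gamma_1(\ell)$. Then the kernel of $\chi$ is a congruence subgroup.
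\end{theorem}

\begin{lemma}\label{lemma:congruence}
In an obstructing triple, the kernel of $\chi$ is a congruence subgroup.
\end{lemma}

\begin{proof}
Restrict $N$ to an infinite set on which $\ell$ is constant modulo $M$. Let $\cU$ be the set of primitive $z\in\Z^2$ with $\ell z\equiv e_1\pmod M$. It is a single $\Gamma(M)$-orbit, and does not depend on $N$. If $z\in\cU\setminus L$, then $\ell z$ is marked and its line is $w_0$.

Call $z,z'\in\cU\setminus L$ \emph{linked} if $\{z,z'\}_w$ is constant for $w\ne w_0$. This is an equivalence relation. We claim that it has a single class when $N$ is large.

Fix linearly independent $z_1,z_2\in\cU$, and a finite symmetric generating set $\Sigma$ of $\Gamma(M)$ containing the identity. Let $m_0$ be the largest of the numbers $|\det(z_i,\delta z_j)|$ with $\delta\in\Sigma$. Take $N>m_0$ so large that Lemma \ref{lemma:translation} applies for $0<|m|\le m_0$. Since $\det_L(\ell z,\ell z')=\ell\det(z,z')$, any $z,z'\in\cU\setminus L$ with $|\det(z,z')|\le m_0$ are linked. (If the determinant vanishes, then $z=z'$.)

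For each $\gamma\in\Gamma(M)$, at least one of $\gamma z_1,\gamma z_2$ lies outside $L$, because $\ell\nmid\det(z_1,z_2)$. For $\delta\in\Sigma$, those of $\gamma z_1,\gamma z_2,\gamma\delta z_1,\gamma\delta z_2$ that lie outside $L$ are all linked. The claim follows by induction on the word length of $\gamma$.

Let $G(\ell)$ be the kernel of $G\to\SL_2(\F_\ell)$. It is a subgroup of index $\ell$ in $\Gamma(M)\cap\Gamma_1(\ell)$. For $w=gw_0$, define a character of $G(\ell)$ by
\[\chi_w(\gamma)=\chi(g^{-1}\gamma g)=\{z,\gamma z\}_w,\]
where $z$ is any vector in $\cU\setminus L$. By the claim, the $\ell$ characters $\chi_w$ with $w\ne w_0$ coincide. The group $G$ permutes the fibres of $w\mapsto\chi_w$ transitively, so these fibres have equal size. Hence all $\ell+1$ characters coincide. In other words, $\chi|_{G(\ell)}$ is invariant under conjugation by $G$.

For a prime $\ell\ge5$, the group $\SL_2(\F_\ell)$ is perfect and has trivial Schur multiplier, so $H^2(\SL_2(\F_\ell),\{\pm1\})=0$. By inflation--restriction, $\chi|_{G(\ell)}$ extends to a homomorphism $G\to\{\pm1\}$. This extension agrees with $\chi$ on $\Gamma(M)\cap\Gamma_1(\ell)$, in which $G(\ell)$ has odd index. Since $G=A\Gamma(M)A^{-1}$, Theorem \ref{thm:ihara} applies.
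\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:none}]
By Lemma \ref{lemma:congruence}, $\chi$ is trivial on $\Gamma(M')$ for some multiple $M'$ of $M$. Thus $[\alpha,b]$ depends only on $(\alpha,b)$ modulo $M'$.

Choose $a>0$ prime to $M'$ and in the class of $\cB$ modulo $M$. Choose a new pair of distinct primes $p,p'\in\cB$, larger than $aM'$, with $p\equiv p'\pmod{aM'}$. By the Chinese remainder theorem, there is a positive multiple $b$ of $M'$ that is congruent to $1$ modulo $ap'$ and is a quadratic non-residue modulo $p$.

Define $\alpha,\alpha'$ by \eqref{eqn:hyp}. Then $(\alpha,b)$ and $(\alpha',b)$ lie in $\cV$ and are congruent modulo $M'$. The left-hand side of \eqref{eqn:key} is therefore $1$, whereas the right-hand side is $-1$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:criterion} and \ref{thm:parity}}\label{Sec:proofs}

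\begin{proof}[Proof of Theorem \ref{thm:parity}]
By Propositions \ref{prop:triple} and \ref{prop:none}, there is a constant $B_d\ge2$ such that no field of degree $d$ has a negative solution with $p>B_d$. Let $(x,y)$ be as in the theorem. We have $(x,y)_v=(x^p,y^p)_v=1$ at every place, so
\[1=\prod_{v\mid2}(-x,-y)_v=\prod_{v\mid2}(-1,-xy)_v=\big(-1,\Norm_{K/\Q}(-xy)\big)_{\Q_2}.\]
Hence $\Norm_{K/\Q}(-xy)\equiv1\pmod4$.

The pairs $(1/x,-y/x)$ and $(-x/y,1/y)$ also satisfy the hypotheses of the theorem. The same argument applied to them gives $\Norm_{K/\Q}(y)\equiv1$ and $\Norm_{K/\Q}(x)\equiv1\pmod4$. Together, the three congruences give $(-1)^d\equiv1\pmod4$, so $d$ is even.
\end{proof}

For Theorem \ref{thm:criterion} we need the outcome of the modular method. The following is part of \cite[Theorem 9]{FS}, which is unconditional in odd degree.

\begin{theorem}[Freitas--Siksek]\label{thm:FS}
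Let $K$ be a totally real field of odd degree, and let $p$ be a prime that is large in terms of $K$. Any non-trivial solution of \eqref{eqn:fermat} can be rescaled so that the Frey curve
\[E\colon Y^2=X(X-a^p)(X+b^p)\]
has the following property. There is an elliptic curve $E'/K$, with full $2$-torsion over $K$ and with $j(E')$ integral outside $S$, such that $\overline\rho_{E,p}\cong\overline\rho_{E',p}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
An elliptic curve with full $2$-torsion over $K$ has
\[j=2^8(1-\lambda\mu)^3/(\lambda\mu)^2\]
for some $\lambda,\mu\in K^\times$ with $\lambda+\mu=1$. For a finite place $v$, put $t_v=\max\{|v(\lambda)|,|v(\mu)|\}$. Then
\begin{equation}\label{eqn:j}
v(j)=8v(2)-2t_v\ \text{ if }t_v>0,\qquad v(j)\ge0\ \text{ if }t_v=0 .
\end{equation}

Suppose that \eqref{eqn:fermat} has a non-trivial solution with $p$ large. Put $x=-a/c$ and $y=-b/c$. By Theorem \ref{thm:parity}, there is a place $v\in S$ at which $x$ or $y$ is not a unit. For the curve $E$ we may take $(\lambda,\mu)=(x^p,y^p)$. If $p>8[K:\Q]$, then \eqref{eqn:j} shows that $v(j(E))$ is negative and prime to $p$. By the theory of the Tate curve, the image of inertia at $v$ under $\overline\rho_{E,p}$ has order divisible by $p$.

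The same is true for the curve $E'$ of Theorem \ref{thm:FS}. For a curve with potentially good reduction at $v$ this order divides $24$, so $v(j(E'))<0$. By \eqref{eqn:j}, the pair $(\lambda,\mu)$ attached to $E'$ is a solution of \eqref{eqn:Sunit} with $t_v>4v(2)$. This contradicts the hypothesis.
\end{proof}

The $S$-unit arguments in the next proof are those of Freitas, Kraus and Siksek \cite{FKS1,FKS2,FKS3}. We include them for completeness.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $S=\{v\}$, and suppose that the hypothesis of Theorem \ref{thm:criterion} fails. By the Siegel--Mahler theorem, \eqref{eqn:Sunit} has finitely many solutions. Choose one for which $t=\max\{|v(\lambda)|,|v(\mu)|\}$ is largest, so that $t>4v(2)$. Replacing it by $(\mu,\lambda)$ or $(1/\lambda,-\mu/\lambda)$ if necessary, we may assume that $v(\lambda)=t$. Then $\mu$ is a unit of $\cO_K$ and $\mu\equiv1\pmod{16}$.

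Assume (a). Since $\mu$ is a unit and a square in $K_v$, the extension $K(\sqrt\mu)/K$ is unramified at all finite places. Hence $\mu=\eta^2$ for a unit $\eta$. We have $(1-\eta)(1+\eta)=\lambda$, and the two factors add up to $2$. They are therefore $S$-units. After changing the sign of $\eta$ if necessary, $v(1+\eta)=v(2)$ and $v(1-\eta)=t-v(2)$. Now
\[\lambda'=\left(\frac{1-\eta}{1+\eta}\right)^2,\qquad\mu'=\frac{4\eta}{(1+\eta)^2}\]
is a solution of \eqref{eqn:Sunit} with $v(\lambda')=2t-4v(2)>t$. This contradicts the choice of $t$.

Assume (b). Since $\mu$ is a unit congruent to $1$ modulo $4$, its norm is $1$. Modulo a prime above $3$, the element $\mu$ is neither $0$ nor $1$, so it is $-1$. Hence $\Norm_{K/\Q}(\mu)\equiv(-1)^{[K:\Q]}=-1\pmod3$, which is again a contradiction.

In both cases the hypothesis of Theorem \ref{thm:criterion} holds, and AFLT follows.
\end{proof}

\section{Checking the conditions in Theorem \ref{thm:main}}\label{Sec:examples}

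\begin{proof}[Proof of Theorem \ref{thm:examples}]
(i) The field $\Q(\zeta_{3^{n+1}})^+$ is totally real of degree $3^n$. The prime $3$ is totally ramified in it. The prime $2$ is inert, since it is a primitive root modulo every power of $3$. Theorem \ref{thm:main}(b) applies.

(ii) Each listed $q$ is congruent to $3$ modulo $4$, so $K=\Q(\zeta_{q^n})^+$ has odd degree. In each case the order of $2$ modulo $q$ is $q-1$ or $(q-1)/2$, and $2^{q-1}\not\equiv1\pmod{q^2}$. Thus $2$ and $-1$ generate $(\Z/q^n\Z)^\times$, and $2$ is inert in $K$.

The relative class number of $\Q(\zeta_q)$ is odd for these $q$, by the tables in \cite{Washington}. Its class number is therefore odd \cite[Theorem 10.2]{Washington}. Ichimura and Nakajima \cite{IN} proved that, for odd primes $q\le509$ and all $n\ge1$, the quotient of the class numbers of $\Q(\zeta_{q^n})$ and $\Q(\zeta_q)$ is odd. So $\Q(\zeta_{q^n})$ has odd class number.

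If the narrow class number of $K$ were even, then $K$ would have a quadratic extension unramified at all finite places. This extension differs from $\Q(\zeta_{q^n})$, which ramifies over $K$ at $q$. It would therefore give an unramified quadratic extension of $\Q(\zeta_{q^n})$, which is impossible. Theorem \ref{thm:main}(a) applies.

(iii) The polynomial $f=X^3-mX^2-(m+3)X-1$ is irreducible modulo $2$ and has discriminant $(m^2+3m+9)^2$. It defines a totally real cubic field in which $2$ is inert. Moreover,
\[f(X+1)=X^3+(3-m)X^2-3mX-(2m+3)\]
is Eisenstein at $3$ when $m\equiv0$ or $6\pmod9$. Theorem \ref{thm:main}(b) applies.
\end{proof}

Finally, we exhibit the exceptional units mentioned in the introduction. In (iii) we have $f(0)=-1$ and $f(-1)=1$, so the negative of a root of $f$ is exceptional. The case $m=0$ gives $\Q(\zeta_9)^+$, which lies in every field of (i). In (ii), the unit $2+\zeta_q+\zeta_q^{-1}$ is exceptional. Hence the criterion of \cite{FS} applies to none of these fields.

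\end{document}
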